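\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dT}{\widetilde{\mathcal{T}}}
\newcommand{\dK}{\widetilde{K}}
\newcommand{\mR}{\check{R}}
\newcommand{\tphi}{\widetilde{\varphi}}
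\newcommand{\tnu}{\widetilde{\nu}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Correspondences on prescribed surfaces]{Correspondences on prescribed surfaces, non-cocompact Fuchsian groups, and Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be any compact Riemann surface with a holomorphic involution $\eta$. We show that every finite collection of finitely generated non-cocompact Fuchsian groups and of rational maps with an attracting fixed point can be combined in one irreducible correspondence $R(w)=R(\eta(z))$ on $\Sigma$. This extends a theorem of Mukherjee and Viswanathan, which treats Blaschke products and a special class of genus zero orbifolds on a surface determined by the data. Cocompact groups never occur among correspondences of their type, nor when $R$ has full monodromy and degree at least six. We also inject products of Teichm\"uller spaces and polynomial connectedness loci into the space of degree $d$ meromorphic functions on $\Sigma$. The injection has relatively compact image and is generically continuous. For quadratic polynomials it is continuous everywhere.
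\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact Riemann surface of genus at least two has only finitely many non-constant holomorphic self-maps. However, it carries many algebraic correspondences, and these can be iterated. Bullett and Penrose \cite{BP94} discovered that one correspondence can act like a Fuchsian group on part of its dynamical plane and like a polynomial on another part. Most examples found since then (see the survey \cite{LM25}) have the following shape.

Throughout, $\Sigma$ is a compact connected Riemann surface and $\eta\ne\mathrm{id}$ is a holomorphic involution of $\Sigma$. A meromorphic function $R:\Sigma\to\hC$ of degree $d\ge3$ defines the correspondence
\begin{equation}\label{corr}
\fC=\overline{\{(z,w)\in\Sigma\times\Sigma:\ R(w)=R(\eta(z)),\ w\ne\eta(z)\}}
\end{equation}
of bi-degree $d-1:d-1$. It is irreducible exactly when the monodromy group of $R$ is doubly transitive. A \emph{grand orbit} is a class of the equivalence relation generated by $\fC$. The \emph{saturation} of a set is the union of the grand orbits that meet it. A \emph{Klein domain} is an open set $\fD\subset\Sigma$ on which $R$ is injective and which satisfies $\eta(\fD)=\Sigma\setminus\overline{\fD}$.

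Mukherjee and Viswanathan \cite{MV25} consider the class $\mathcal F$ of punctured genus zero orbifolds with at most two cone points of order $2$ and at most one of higher order. They prove that finitely many groups uniformizing orbifolds in $\mathcal F$ and finitely many hyperbolic Blaschke products can be combined in a correspondence \eqref{corr} on \emph{some} hyperelliptic surface. They also inject the associated product of Teichm\"uller spaces and Blaschke spaces into a Hurwitz space. All of their correspondences have Klein domains \cite[\S4.2]{MV25}.

\medskip
\noindent We strengthen both results.
\begin{itemize}[leftmargin=8mm]
\item We determine exactly which finitely generated Fuchsian groups can be combined by correspondences with a Klein domain: those that are not cocompact. The pair $(\Sigma,\eta)$ can be prescribed in advance, and the Blaschke products can be replaced by any rational maps with an attracting fixed point (Theorems~\ref{thmA} and~\ref{thmB}).
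\item We extend the parameter statement to all non-uniform lattices and to entire connectedness loci, on a fixed surface, and we add boundedness and continuity (Theorem~\ref{thmC}).
\end{itemize}

\subsection{Dynamical combination of groups and maps}
The next definition follows the precise form of the combination theorem in \cite[\S6]{MV25}. We also require that the full correspondence create no additional identifications.

\begin{definition}\label{realize}
(1) We say that $\fC$ \emph{realizes a Fuchsian group $G$} on an $\eta$-invariant set $\dT$ if $\dT$ is a finite union of disjoint Jordan domains and has a conformal automorphism $\sigma$ with the following properties.
\begin{itemize}[leftmargin=8mm]
\item The orbits of $\sigma$ are the fibers of $R|_{\dT}$.
\item The group $\langle\eta,\sigma\rangle$ is transitive on the components of $\dT$, and the action of the stabilizer on a component is conformally conjugate to that of $G$ on $\D$.
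\item The orbits of $\langle\eta,\sigma\rangle$ are the grand orbits of $\fC\cap(\dT\times\dT)$. They are also the traces on $\dT$ of the grand orbits of $\fC$.
\end{itemize}
In particular, $\dT/\fC\cong\D/G$.

(2) Let $f$ be a rational map of degree at least $2$ with a marked attracting fixed point. Let $K(f)$ be the complement of the basin of that point. We say that $\fC$ \emph{realizes $f$} on $\dK=\iota(K(f))\sqcup\eta\iota(K(f))$ if $\iota$ is a quasiconformal embedding of a neighborhood of $K(f)$ with the following properties.
\begin{itemize}[leftmargin=8mm]
\item $\overline\partial\iota=0$ almost everywhere on $K(f)$.
\item $(\iota(x),\iota(f(x)))\in\fC$ for all $x$ near $K(f)$.
\item Two points of $K(f)$ have the same grand orbit under $f$ if and only if their images have the same grand orbit under $\fC$.
\end{itemize}
\end{definition}

For a polynomial, with $\infty$ marked, $K(f)$ is the filled Julia set. For a hyperbolic Blaschke product, with the fixed point outside $\overline\D$ marked, $K(f)=\overline\D$. A forward branch of $\fC$ is then conformally conjugate to $f|_\D$, as in \cite{MV25}.

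\begin{thmx}\label{thmA}
Let $(\Sigma,\eta)$ be arbitrary. Let $G_1,\dots,G_l$ be finitely generated Fuchsian groups, none of them cocompact. Let $f_1,\dots,f_r$ be rational maps of degree at least $2$ with marked attracting fixed points. For every sufficiently large $d$ there is a meromorphic function $R$ of degree $d$ on $\Sigma$, with a Klein domain, such that the following hold.
\begin{enumerate}[leftmargin=8mm]
\item The correspondence $\fC$ realizes each $G_i$ on a set $\dT_i$ and each $f_j$ on a set $\dK_j$.
\item There is an open set $U\subset\hC$ such that no grand orbit meets two different fibers of $R$ over $U$. The saturations of the sets $R^{-1}(U)$, $\dT_i$, $\dK_j$ are pairwise disjoint. Their union has full area and contains every critical point of $R$.
\item If $d$ is prime, then $R$ has monodromy group $\Sym(d)$, so $\fC$ is irreducible.
\end{enumerate}
\end{thmx}

The orbifolds $\D/G_i$ may have any genus, any cone points, and any non-empty collection of cusps and funnels. The surface $\Sigma$ may be the sphere, any torus, or any hyperelliptic surface. The one remaining hypothesis on the groups cannot be removed.

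\begin{thmx}\label{thmB}
Suppose that $R$ has a Klein domain, or that $d\ge6$ and the monodromy group of $R$ contains $\Alt(d)$. Let $G$ be a Fuchsian group. Let $u:\D\to\Sigma$ be an injective holomorphic map that sends each $G$-orbit into a grand orbit of $\fC$. Then $G$ is not cocompact.
\end{thmx}

Hence, for any $(\Sigma,\eta)$ and any finite collection of finitely generated Fuchsian groups, the following are equivalent:
\begin{itemize}[leftmargin=8mm]
\item none of the groups is cocompact;
\item they are realized together by a correspondence on $\Sigma$ with a Klein domain;
\item they are realized together by a correspondence on $\Sigma$ with monodromy group $\Sym(d)$ for some $d\ge6$.
\end{itemize}

\subsection{Parameter spaces inside Hurwitz spaces}
Let $\cC_n$ be the set of monic centered polynomials of degree $n$ with connected Julia set. Thus $\cC_2$ is the Mandelbrot set. Let $\mathcal H_d(\Sigma)$ be the space of degree $d$ meromorphic functions on $\Sigma$, with the topology of uniform convergence, modulo post-composition by M\"obius maps. For hyperelliptic $\Sigma$, mark enough points to kill the automorphisms. Then $\mathcal H_d(\Sigma)$ is the part of the Hurwitz space of \cite{MV25} that lies over this one marked surface.

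\begin{thmx}\label{thmC}
Let $(\Sigma,\eta)$ be arbitrary, let $G_1,\dots,G_l$ be non-uniform Fuchsian lattices, and let $n_1,\dots,n_r\ge2$. For every sufficiently large $d$ there is a map
\[
\mathfrak B:\prod_{i=1}^l\Teich(G_i)\times\prod_{j=1}^r\cC_{n_j}\longrightarrow\mathcal H_d(\Sigma)
\]
with the following properties.
\begin{enumerate}[leftmargin=8mm]
\item $\mathfrak B(\lambda)$ satisfies the conclusions of Theorem~\ref{thmA} for the groups and polynomials that make up $\lambda$.
\item $\mathfrak B$ is injective, and its image is relatively compact.
\item There are residual sets $\cC_n^*\subset\cC_n$, with $\cC_n^*\supset\Int\cC_n$ and $\cC_2^*=\cC_2$, such that $\mathfrak B$ is continuous at every point of $\prod\Teich(G_i)\times\prod\cC_{n_j}^*$.
\end{enumerate}
\end{thmx}

In \cite[\S1.4]{MV25} it is asked whether products of Teichm\"uller spaces and connectedness loci inject into Hurwitz spaces, and whether this can be done with generic continuity. Theorem~\ref{thmC} answers both questions positively. When all $n_j=2$ and the groups are fixed, it gives a topological embedding of a product of Mandelbrot sets.

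\subsection{Outline of the proofs}
\subsubsection*{Theorem~\ref{thmA}}
We encode each group and each map in a \emph{block}, which is a finite system of rational maps between spheres. We copy the blocks into small disks of $\Sigma$. On the rest of $\Sigma$ we use conformal embeddings with far-apart images. The resulting function jumps across finitely many curves, and an explicit interpolation removes the jumps. All the new critical values and all the dilatation land in a set $U$ that no orbit revisits, so the model can be straightened. Straightening changes the complex structure of $\Sigma$ slightly. We cancel this change with finitely many Beltrami parameters supported in $U$.

\subsubsection*{Theorem~\ref{thmB}}
Under either hypothesis, a generic grand orbit is finite or has the structure of a tree. A closed surface group cannot act freely on a tree.

\subsubsection*{Theorem~\ref{thmC}}
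As the groups vary over Bers slices and the polynomials vary over connectedness loci, the blocks form a precompact family. The construction is therefore uniform, and the straightening maps are uniformly close to the identity. This lets us read the parameters off from $R$.

\subsection{Relation to earlier work}
The framework of \cite{MM23,LLM24}, on which \cite{MV25} builds, mates genus zero orbifold groups with polynomials. Triangle groups of signature $(p,q,\infty)$ are treated, by correspondences of a different form, in \cite{LMM26a,BLR26}. Luo, Mj and Mukherjee \cite{LMM26b} recently mated almost all Fuchsian lattices with polynomials. They show that in their framework the matings of uniform lattices and of positive genus surfaces are necessarily transcendental.

This does not conflict with Theorem~\ref{thmA}. In those matings the group and the polynomial are welded along a common limit set. Our combination is of Klein type: the sets $\dT_i$ and $\dK_j$ have disjoint closures. As in \cite{MV25}, they are not completely invariant and there is an auxiliary piece of dynamics, here the saturation of $R^{-1}(U)$.

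Several ingredients are borrowed. Klein combination for correspondences is due to Bullett \cite{Bul00}. The surgery follows Douady--Hubbard \cite{DH85} and Bullett--Harvey \cite{BH00}. Our group blocks are Bowen--Series maps \cite{BS79} spread over several spheres, with cone points handled by power maps as in \cite{MM23}. Lemma~\ref{glue} is an elementary substitute for the approximation with controlled critical values of Bishop and Lazebnik \cite{BL23}. The generic graph of Section~\ref{sec:cocompact} was studied by Krishnamoorthy \cite{Kri18}, and the group theory used there is classical (cf.\ \cite[\S3]{BM00}). Boundedness comes from Bers' argument \cite{Ber70}; see \cite{LMM25} for a version for matings of punctured spheres. Continuity in the quadratic case uses an argument from \cite{DH85}.

\subsection{Questions}
Some hypothesis on $R$ is needed in Theorem~\ref{thmB}. If $R(z)=z^p$ with $p\ge3$ and $\eta$ is a suitable half-turn of $\D$, then $\fC$ realizes a cocompact $(2,p,q)$ triangle group. On the other hand, by \cite[Theorem~1.1]{NZ24}, a doubly transitive monodromy group contains $\Alt(d)$ once $d$ is large in terms of the genus. So in large degree Theorem~\ref{thmB} covers all irreducible $\fC$. We do not settle the reducible case.

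\begin{question}
Which cocompact groups are realized by reducible correspondences \eqref{corr} on connected surfaces?
\end{question}

Our degrees are large and not explicit, and $\mathfrak B$ is not the map constructed in \cite{MV25}. Thus Questions~1.1 and~1.2 of that paper, which concern a specific degree and that specific map, are not answered here. We also do not know the following.

\begin{question}
Can $\mathfrak B$ be chosen to be holomorphic in the Teichm\"uller coordinates?
\end{question}

\section{Preliminaries}

\subsection{Chains and Klein domains}\label{sec:chains}
Here $R$ may be any branched covering of degree $d\ge3$. Regard each $z\in\Sigma$ as an oriented edge from the vertex $R(z)$ to the vertex $R(\eta z)$, with reverse $\eta z$. A \emph{chain} is a path $z_1,\dots,z_n$ in this graph, so that $R(z_{k+1})=R(\eta z_k)$. It is \emph{reduced} if $z_{k+1}\ne\eta z_k$ for all $k$.

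\begin{lem}\label{chain}
Two points $z,z'$ lie in the same grand orbit if and only if $R(z)$ and $R(z')$ are equal or are joined by a reduced chain.
\end{lem}
\begin{proof}
Any chain can be reduced by cancelling edges, so one direction is clear. Conversely, let $x\ne x'$ lie in one fiber of $R$. Since $d\ge3$, the fiber has a third point $x''$, counted with multiplicity. Both $x$ and $x'$ are images of $\eta x''$ under $\fC$. So each fiber lies in a single grand orbit. Any $z$ has an image in the fiber of $\eta z$, so $z$ and $\eta z$ also share a grand orbit.
\end{proof}

Let $\fD$ be a Klein domain. Since $R$ is open and is injective on $\fD$,
\begin{equation}\label{pingpong}
x\in\fD,\quad x'\ne x,\quad R(x')=R(x)\quad\Longrightarrow\quad x'\in\Sigma\setminus\overline\fD=\eta(\fD).
\end{equation}
Hence a reduced chain that starts with an edge in $\eta(\fD)$ has all its edges in $\eta(\fD)$.

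\begin{lem}\label{faithful}
Let $Z\subset\Sigma$ be $\eta$-invariant. Let $Y\subset\hC$ satisfy $R(Z)\subset Y$ and $\overline\fD\cap R^{-1}(Y)\subset Z$. Then every reduced chain from a point of $Y$ to a point of $Y$ lies in $Z$.
\end{lem}
\begin{proof}
Let $z_1,\dots,z_n$ be such a chain, and suppose that $z_1\notin Z$. Then $z_1\in\eta(\fD)$, so $\eta z_k\in\fD$ for all $k$. As $R(\eta z_n)\in Y$, we get $\eta z_n\in Z$ and so $z_n\in Z$. Then $R(\eta z_{n-1})=R(z_n)\in Y$, so $z_{n-1}\in Z$. Continuing backwards gives $z_1\in Z$, a contradiction. Thus $z_1\in Z$. In particular $R(\eta z_1)\in Y$, and the lemma follows by induction on $n$.
\end{proof}

\subsection{Keeping the surface fixed}\label{sec:fixed}
We use the measurable Riemann mapping theorem and the compactness of normalized $K$-quasiconformal maps \cite{AIM09}. We also use two standard facts.

First, suppose that $K$-quasiconformal maps $\varphi_n$ converge to $\varphi$, and that their Beltrami coefficients converge in measure on a measurable set. Then the limit is the coefficient of $\varphi$ on that set. This follows from the weak convergence of the derivatives.

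Second, the projection from Beltrami coefficients to a finite-dimensional Teichm\"uller space is holomorphic. It is also continuous under convergence in measure of coefficients with norm at most $1/2$.

\begin{lem}
There is a smoothly bounded open set $\fD_0\subset\Sigma$, with planar components, such that $\eta(\fD_0)=\Sigma\setminus\overline{\fD_0}$.
\end{lem}
\begin{proof}
Choose a smooth real function $\xi$ with $\xi\circ\eta=-\xi$ that has $0$ as a regular value. Near a fixed point, where $\eta(z)=-z$, take $\xi=\operatorname{Re}z$. Elsewhere $\eta$ acts freely, so a generic choice works. Choose disjoint closed annuli in $\{\xi>0\}$ that cut this set into planar pieces. Remove them, and add the images of their interiors under $\eta$.
\end{proof}

Fix such a $\fD_0$, three points $x_1,x_2,x_3\in\fD_0$, and an $\eta$-invariant area form. Let $X$ consist of the points $x_i$, the points $\eta x_i$, and the fixed points of $\eta$. An $\eta$-invariant Beltrami coefficient $\mu$ on $\Sigma$ has a class $[\mu]$ in the Teichm\"uller space $\mathscr T$ of $(\Sigma\setminus X)/\eta$.

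Call a quasiconformal homeomorphism of $\Sigma$ \emph{trivial} if it is homotopic to the identity rel $X$ through maps that commute with $\eta$. Then $[\mu]=0$ if and only if $\mu$ is the coefficient of a trivial homeomorphism, and that homeomorphism is unique.

Fix a closed disk $E\subset\eta(\fD_0)\setminus X$. A holomorphic quadratic differential that vanishes on $E$ is zero. So there are smooth Beltrami differentials $\beta_1,\dots,\beta_m$, supported in $\Int E$, such that the $\beta_k+\eta^*\beta_k$ represent a basis of the tangent space of $\mathscr T$ at $0$. Write $\beta^s=\sum s_k\beta_k$ for $s\in\C^m$.

\begin{lem}\label{correct}
There are $s_0,\varepsilon>0$ such that $\|\beta^s\|_\infty\le1/2$ for $|s|<4s_0$ and the following holds. Let $(\mu_s)_{|s|<3s_0}$ be a holomorphic family of $\eta$-invariant coefficients of norm at most $1/2$. Suppose that $\mu_s=\beta^s+\eta^*\beta^s$ outside a set of area at most $\varepsilon$. Then $[\mu_s]=0$ for exactly one $s$ with $|s|\le s_0$. This $s$ tends to $0$ as $\|\mu_0\|_\infty\to0$, uniformly over all such families.
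\end{lem}
\begin{proof}
For small $s_0$, the map $\Phi(s)=[\beta^s+\eta^*\beta^s]$ is a biholomorphism from $\{|s|<4s_0\}$ onto a neighborhood of $0$. By continuity in measure and compactness, as $\varepsilon\to0$ the holomorphic map $\Psi(s)=\Phi^{-1}([\mu_s])$ becomes defined and uniformly close to the identity on $\{|s|<3s_0\}$. By the Cauchy estimates, for small $\varepsilon$ the map $s\mapsto s-\Psi(s)$ sends $\{|s|\le s_0\}$ into itself with Lipschitz constant at most $1/2$. Its unique fixed point satisfies $|s|\le2|\Psi(0)|$.
\end{proof}

\subsection{Interpolation across a curve}

\begin{lem}\label{glue}
Let $a,b$ be holomorphic near $A=\{|\log|z||\le3\delta\}$, and suppose that $a'$, $b'$ and $a-b$ have no zeros on $A$. For all large $N$ there is a smooth quasiregular map $H:A\to\hC$ with the following properties.
\begin{enumerate}[leftmargin=8mm]
\item $H=a$ near the inner boundary of $A$, and $H=b$ near the outer boundary.
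\item $H$ has exactly $N$ poles, all simple.
\item The Beltrami coefficient of $H$ has norm $O(1/N)$.
\item If $z$ is a critical point of $H$, or if $H$ is not holomorphic near $z$, then $H(z)$ lies within $O(1/N)$ of $a(A)\cup b(A)$.
\end{enumerate}
The constants depend only on $\delta$, on upper bounds for $|a|,|b|,|a'|,|b'|$, and on lower bounds for $|a'|,|b'|,|a-b|$.
\end{lem}
\begin{proof}
Fix a smooth function $\chi$ that equals $1$ for $|\log|z||\le\delta$ and $0$ for $|\log|z||\ge2\delta$. With $t=z^N$, put
\[
H=a+\chi\,\frac{(b-a)\,t}{1+t}\quad\text{for }|z|\le1,\qquad H=b+\chi\,\frac{a-b}{1+t}\quad\text{for }|z|\ge1.
\]
For $|\log|z||\ge\delta$, the map $H$ differs from $a$ or from $b$ by $O(Ne^{-N\delta})$ in the $C^1$ norm. So it is a local diffeomorphism there, and (3) and (4) hold on that set.

For $|\log|z||\le\delta$, both formulas give the meromorphic function $(a+tb)/(1+t)$. Its poles are the $N$ solutions of $t=-1$, and they are simple. Its derivative is
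\[
\frac{(a'+tb')(1+t)+Nt(b-a)/z}{(1+t)^2}.
\]
At a critical point we therefore have $N|t|\le C(1+|t|)^2$. Hence $|t|$ or $1/|t|$ is $O(1/N)$, and $H(z)$ is within $O(1/N)$ of $a(z)$ or of $b(z)$.
\end{proof}

\section{Blocks for groups and maps}\label{sec:blocks}

The data of a block are a number $\kappa\in(0,1)$, finitely many copies $Y_v$ of $\hC$, and finitely many further copies of $\hC$, called \emph{edge spheres}. Each edge sphere $e$ has a coordinate $\zeta$ and carries
\begin{itemize}[leftmargin=8mm]
\item two non-constant rational maps $q_e^+$ and $q_e^-$, each with values in some $Y_v$;
\item a set $Z_e\subset\{|\zeta|<\kappa^3\}$, called the \emph{core};
\item a set $C_e\subset\{|\zeta|<\kappa^3\}$ that is either empty or a Jordan curve of zero area.
\end{itemize}
Let $\Omega_e^-$ be the bounded side of $C_e$, or the empty set if $C_e$ is empty. Let $\Omega_e^+=\{|\zeta|<1\}\setminus\overline{\Omega_e^-}$. Inside $\bigsqcup Y_v$ put
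\[
\cD_*=\bigcup_{e,\pm}q_e^\pm(\Omega_e^\pm),\qquad Q_*=\bigcup_{e,\pm}q_e^\pm(Z_e),\qquad U_*=\bigsqcup_vY_v\setminus\overline{\cD_*\cup Q_*}.
\]

\begin{definition}
These data form a \emph{block} if the following hold.
\begin{enumerate}[leftmargin=10mm,label=(B\arabic*)]
\item The maps $q_e^\pm|_{\Omega_e^\pm}$ are injective and have pairwise disjoint images. The set $\cD_*\cup Q_*$ is bounded in each $Y_v$.
\item $(q_e^\pm)^{-1}(Q_*)=Z_e$.
\item The map $q_e^+$ on $\{1<|\zeta|\le\kappa^{-1}\}$ and the map $q_e^-$ on $\{|\zeta|=\kappa^2\}$ have no poles or critical points, and take values in $U_*$.
\item Define $S_*(q_e^\pm(\zeta))=q_e^\mp(\zeta)$ for $\zeta\in\Omega_e^\pm$ with $|\zeta|<\kappa^2$. Every critical value of $q_e^\pm$ lies in $Q_*$ or is sent into $U_*$ by an iterate $S_*^n$, $n\ge0$.
\item The set $\overline{Q_*}\setminus Q_*$ has zero area. So does the set of points outside $Q_*$ at which all iterates of $S_*$ are defined.
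\end{enumerate}
\end{definition}

\subsection{The block of a rational map}\label{sec:mapblock}
Put the marked fixed point of $f$ at $\infty$. There are $c>1$ and $\rho_0$ such that, on $\{\rho_0\le|z|<\infty\}$, the map $f$ has no poles or critical points and satisfies $|f(z)|\ge c|z|$. The critical orbits have only finitely many points in each compact subset of this region.

Choose $\rho>\rho_0$ so that these orbits avoid $\{|z|=\rho\}$. Then choose $\kappa$ so close to $1$ that $c\kappa^2>1$, that $\kappa^3\rho>\rho_0$, and that they avoid $\{\kappa^2\rho\le|z|\le\rho\}$. Take one sphere $Y_v$ and one edge sphere, with
\[
q^+(\zeta)=\rho\zeta,\qquad q^-(\zeta)=f(\rho\zeta),\qquad C_e=\emptyset,\qquad Z_e=\rho^{-1}K(f).
\]
Then $\cD_*=\{|z|<\rho\}$, $Q_*=K(f)$, and $S_*=f$ on $\{|z|<\kappa^2\rho\}$. Conditions (B1)--(B5) follow directly.

\subsection{The block of a Fuchsian group}\label{sec:groupblock}
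Let $G$ be finitely generated and not cocompact. Then $\D/G$ is a surface of finite type, with finitely many cone points and at least one end. We cut it along finitely many disjoint smooth simple arcs. The arcs avoid the cone points and run out to the ends, where they are geodesic. Their endpoints on the ideal boundary, if any, are distinct.

First cut off each cone point by one arc, so that it lies in a disk with a single side. Then cut the remaining piece into one disk along non-separating arcs. If $G$ is elementary, this disk meets the ideal boundary, and we cut three small half-disks off it there.

Each lift $\alpha\subset\D$ of an arc has trivial stabilizer. Its two endpoints are distinct, since otherwise the arc would cut off a disk without cone points at a cusp. The lifts divide $\D$ into \emph{polygons} $\Pi$. Each polygon has finitely many sides and a finite cyclic stabilizer $G_\Pi$. If $G_\Pi\ne1$, then $G_\Pi$ is transitive on the sides of $\Pi$.

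The dual graph is a tree on which $G$ acts with finite stabilizers. It has a vertex of valence at least $3$. For elementary $G$ this holds by construction, and for other $G$ it holds because $G$ is not virtually cyclic.

Write ${}^*$ for reflection in the unit circle, and put
\[
\bigsqcup_vY_v=(\hC\times\{\text{polygons}\})/G.
\]
Each $Y_v$ is a sphere $\hC/G_\Pi$. Choose its coordinate so that $\infty$ is the image of a point of $\Pi^*$. If $G_\Pi\ne1$, take this point to be the fixed point of $G_\Pi$ in $\Pi^*$.

Take one edge sphere $e$ for each $G$-orbit of lifts. Let $\alpha$ represent the orbit, and let $\Pi^+,\Pi^-$ be the two polygons adjacent to $\alpha$. Put
\[
q_e^\pm(z)=[z,\Pi^\pm],\qquad C_e=\overline{\alpha\cup\alpha^*},\qquad Z_e=\D,\qquad\kappa=1/2.
\]
Choose a M\"obius coordinate $\zeta$ such that $\{|\zeta|\ge1/100\}\cup\{\infty\}$ is a small closed disk in $(\Pi^-)^*$ containing no pole of $q_e^-$. Then $\Omega_e^\pm$ lies on the side of $C_e$ that does not contain $\Pi^\pm$.

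\begin{lem}\label{groupblock}
These data form a block, and no critical value of $q_e^\pm$ lies in $\cD_*$.
\end{lem}
\begin{proof}
Fix a polygon $\Pi$. For each side $\alpha$ of $\Pi$, consider the Jordan domain bounded by $\overline{\alpha\cup\alpha^*}$ that does not contain $\Pi$. These domains are pairwise disjoint, they miss $\Pi\cup\Pi^*$, and $G_\Pi$ permutes them freely. This gives (B1) and (B3). Condition (B2) holds because $G$ preserves $\D$.

The only critical values are the images of the fixed points of the groups $G_\Pi\ne1$. They lie in $Q_*\setminus\cD_*$ or at $\infty\in U_*$. This gives (B4) and the last assertion.

Finally, let $|z|\ne1$, so that $z$ or $z^*$ lies in the closure of some polygon $\Pi'$. Where it is defined, $S_*$ sends $[z,\Pi]$ to $[z,\Pi_1]$, where $\Pi_1$ is the neighbor of $\Pi$ in the direction of $\Pi'$. So the orbit is finite. Both sets in (B5) therefore lie in the image of the unit circle.
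\end{proof}

\begin{example}
For a once-punctured torus, the polygons are ideal quadrilaterals. There is one sphere $Y_v$ and there are two edge spheres, and $S_*$ is given by the side pairings. It does not extend continuously to the vertices. This causes no difficulty below, because the four sides will be placed in four different disks of $\Sigma$.
\end{example}

\section{A quasiregular model and its straightening}\label{sec:model}

Fix a finite collection of blocks. The index $e$ now runs over all their edge spheres, and $\kappa$ denotes the constant of the block containing $e$.

\subsection{The model}
Let $M_0$ be the union of $\overline{\fD_0}$ with thin closed collars bounded by analytic curves, chosen to miss $E$ and the points $\eta x_i$. Its components are planar.

Choose disjoint closed coordinate disks $\Delta_e^+\subset\Sigma\setminus(M_0\cup E\cup X)$, of total area less than $\varepsilon/4$, where $\varepsilon$ is given by Lemma~\ref{correct}. Identify $\Delta_e^+$ conformally with the disk $\{|\zeta|\le\kappa^{-2}\}$ in the edge sphere $e$. Give $\Delta_e^-=\eta(\Delta_e^+)\subset\fD_0$ the coordinate $\zeta\circ\eta$. Write $[W]_e^\pm$ for the copy in $\Delta_e^\pm$ of a set $W$. Define
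\begin{align*}
\fD&=\Big(\fD_0\setminus\bigcup_e[\,|\zeta|\le1\,]_e^-\Big)\cup\bigcup_{e,\pm}[\Omega_e^\pm]_e^\pm,& Z&=\bigcup_{e,\pm}[Z_e]_e^\pm,\\
M&=M_1\sqcup\bigsqcup_e\Big([\,|\zeta|\le\kappa^{-1}]_e^+\sqcup[\,|\zeta|\le\kappa^2]_e^-\Big),& M_1&=M_0\setminus\bigcup_e[\,|\zeta|<\kappa\,]_e^-.
\end{align*}
Then $\eta(\fD)=\Sigma\setminus\overline\fD$, the boundary $\partial\fD$ has zero area, and $\overline\fD\cup Z\subset\Int M$. The boundary of $M$ is a finite union of disjoint analytic Jordan curves.

In each $Y_v$ choose an open round disk $B_v\subset\C$ that contains
\begin{itemize}[leftmargin=8mm]
\item the part of $\overline{\cD_*\cup Q_*}$ in $Y_v$;
\item the closure of the set of values in (B3) that lie in $Y_v$;
\item the finite points of $Y_v$ on the orbits in (B4) that end in $U_*$.
\end{itemize}
Identify every $Y_v$ with one common sphere $\hC$ by a translation, in such a way that the disks $B_v$ have disjoint closures. Choose two more disks $B'$ and $B''$, with closures disjoint from these and from each other.

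Define a meromorphic function $a$ near $M$ as follows. On the disk components of $M$ in $\Delta_e^\pm$, let $a=q_e^\pm$. Near $M_1$, let $a$ be an injective holomorphic map into $B'$. Let $b$ be an injective holomorphic map from a neighborhood of $\Sigma\setminus\Int M$ into $B''$. These embeddings exist because the surfaces concerned have planar components. Put
\[
\cD=a(\fD),\qquad Q=a(Z),\qquad U=\hC\setminus\overline{\cD\cup Q}.
\]
The function $a$ is injective on $\fD$. On $\partial M$, the functions $a$ and $b$ are finite, distinct and locally injective, and they take values in $U\setminus b(E)$.

Surround the components of $\partial M$ by disjoint closed annuli $A_k$ on which these properties persist. Choose coordinates $A_k=\{|\log|z||\le3\delta\}$ with $M\cap A_k=\{|z|\le1\}\cap A_k$. Take $\delta$ so small that the following hold.
\begin{itemize}[leftmargin=8mm]
\item The annuli have total area less than $\varepsilon/4$.
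\item They miss $\overline\fD\cup E\cup X$ and the sets $[\,|\zeta|\le\kappa^{5/2}]_e^\pm$.
\item They miss the finitely many points used by the orbits in (B4) that end in $U_*$.
\item If $A_k$ surrounds a curve on which $a=q_e^\pm$, then $a(A_k)$ lies in the corresponding $B_v$.
\end{itemize}

Apply Lemma~\ref{glue} on $A_k$ with an exponent $N_k$. Let $\mR:\Sigma\to\hC$ be the map given by that lemma on the annuli, by $a$ on the rest of $M$, and by $b$ elsewhere. It is quasiregular, and $\fD$ is a Klein domain for it.

Counting poles shows that $\deg\mR$ is $\sum N_k$ plus the number of poles of $a$ in $M$. So for every large $d$ we can arrange that $\deg\mR=d$, with all $N_k\to\infty$ as $d\to\infty$. For large $d$, Lemma~\ref{glue} gives the following.
\begin{equation}\label{trap}
\parbox{0.85\textwidth}{The critical points of $\mR$ in the annuli, and all points near which $\mR$ is not holomorphic, are mapped into $U\setminus b(E)$.}
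\end{equation}

\subsection{Straightening}
Define
\[
S=\mR\circ\eta\circ(\mR|_\fD)^{-1}:\cD\to\hC,\qquad\cK=\bigcap_{n\ge0}S^{-n}(\cD).
\]
By \eqref{trap}, $S$ is holomorphic on $S^{-1}(\cD)$. By (B2), $S(Q\cap\cD)\subset Q$.

For $|s|<3s_0$ define a Beltrami coefficient $\nu_s$ on $\hC$ as follows. On $b(E)$ let $\nu_s=b_*\beta^s$. On the rest of $\hC\setminus\cD$, and on $\cK$, let $\nu_s=0$. On $\cD\setminus\cK$, define $\nu_s=S^*\nu_s$ by induction on the time at which the orbit leaves $\cD$. Put $\tnu_s=\mR^*\nu_s$.

\begin{prop}\label{straighten}
For large $d$ there is exactly one $s$ with $|s|\le s_0$ and $[\tnu_s]=0$. Let $\tphi$ be the trivial homeomorphism with coefficient $\tnu_s$. Let $\varphi$ be the homeomorphism of $\hC$ with coefficient $\nu_s$ that fixes $a(x_1),a(x_2),a(x_3)$. Then
\[
R=\varphi\circ\mR\circ\tphi^{-1}
\]
is a meromorphic function of degree $d$ on $\Sigma$. We have $\nu_s=0$ on $Q$ and $\tnu_s=0$ on $Z$. As $d\to\infty$, both $\varphi$ and $\tphi$ tend uniformly to the identity.
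\end{prop}
\begin{proof}
The identity $S^*\nu_s=\nu_s$ holds almost everywhere on $\cD$, including on $\cK$, where $S$ is holomorphic. On $\fD$ we have $\mR\circ\eta=S\circ\mR$. Hence $\eta^*\tnu_s=\tnu_s$ on $\fD$, and therefore almost everywhere on $\Sigma$.

By \eqref{trap}, only the last step of an $S$-orbit can fail to be holomorphic, and such a step lands where $\nu_s=0$. So $\tnu_s$ is an affine function of $s$, and
\[
\|\tnu_s\|_\infty\le\max\big(\|\beta^s\|_\infty,\ O(1/\min N_k)\big).
\]
Orbits starting in $Q$ stay in $Q$, which misses $U$. So $\nu_s=0$ on $Q$ and $\tnu_s=0$ on $Z$.

Let $W$ be the union of the disks $\Delta_e^\pm$ and the annuli $A_k$, $\eta(A_k)$. Its area is less than $\varepsilon$. On $\eta(\fD)\setminus W$, the map $\mR$ is holomorphic and takes values outside $\cD$, and it takes values in $b(E)$ only on $E$. Therefore $\tnu_s=\beta^s+\eta^*\beta^s$ outside $W$.

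Lemma~\ref{correct} now gives $s$, and shows that $s\to0$ as $d\to\infty$. So the dilatations of $\varphi$ and $\tphi$ tend to $1$, and by compactness both maps tend to the identity. The map $R$ is quasiregular and preserves the standard complex structures, so it is meromorphic.
\end{proof}

\begin{remark}\label{uniform}
The sets $M$, $\Delta_e^\pm$ and the maps $b$, $a|_{M_1}$ depend on the blocks only through the number of spheres, the constants $\kappa$, and the disks $B_v$. Once the annuli are fixed, the threshold for $d$ and the rate of convergence depend only on three things: the bounds in Lemma~\ref{glue}, the number of poles of $a$, and a lower bound for the distance from $a(A_k)$ to $\cD\cup Q$.
\end{remark}

\section{Dynamics of the correspondence}\label{sec:dynamics}

We apply Section~\ref{sec:model} to the blocks of $G_1,\dots,G_l$, the blocks of $f_1,\dots,f_r$, and the block of one auxiliary map $f_0(z)=z^2+4$, taking $\rho>4$ for the latter. The map $f_0$ is hyperbolic and its critical point escapes, so $K(f_0)$ has zero area.

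The homeomorphism $\tphi$ commutes with $\eta$, preserves null sets, and satisfies $\overline\partial\tphi=0$ almost everywhere on $Z$. So it is enough to verify the conclusions of Theorem~\ref{thmA} for the correspondence defined by $\mR$. In this section $\fC$ denotes that correspondence. Let $\dT_i$ and $\dK_j$ be the parts of $Z$ that come from the blocks of $G_i$ and $f_j$.

By (B2) and the choice of the disks $B_v$, we have $\overline\fD\cap\mR^{-1}(U\cup Q)\subset Z$. Lemma~\ref{faithful} gives the following.
\begin{equation}\label{inZ}
\text{Every reduced chain between points of $U\cup Q$ lies in $Z$.}
\end{equation}
A chain in $Z$ stays within a single block and has no vertex in $U$. By Lemma~\ref{chain}, the saturations of $\mR^{-1}(U)$, $\dT_i$ and $\dK_j$ are pairwise disjoint, and no grand orbit meets two fibers over $U$.

\subsection{Group-like dynamics}

\begin{prop}\label{grouplike}
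The correspondence realizes $G=G_i$ on $\dT=\dT_i$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the set of pairs $(\alpha,\Pi)$ in which $\alpha$ is a side of the polygon $\Pi$. These pairs are the oriented edges of the dual tree, and $G$ acts freely on them. By construction,
\[
\dT=(\D\times\mathcal A)/G,\qquad\mR[z,(\alpha,\Pi)]=[z,\Pi],
\]
and $\eta$ replaces $\Pi$ by the other polygon adjacent to $\alpha$. Let $\sigma$ replace $\alpha$ by the next side of $\Pi$ in counterclockwise order. This commutes with $G$, so it defines a conformal automorphism of $\dT$. Its orbits are the fibers of $\mR|_{\dT}$.

The group generated by $\eta$ and $\sigma$ is transitive on $\mathcal A$, because the tree is connected. Fix $\mathbf a\in\mathcal A$. A word $\gamma$ in $\eta$ and $\sigma$ preserves the component $[\D,\mathbf a]$ exactly when $\gamma\mathbf a=g^{-1}\mathbf a$ for some $g\in G$. In that case $\gamma[z,\mathbf a]=[gz,\mathbf a]$. By transitivity every $g$ occurs, so the stabilizer acts as $G$.

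By Lemma~\ref{chain} and \eqref{inZ}, two points of $\dT$ in the same grand orbit of $\fC$ lie in the same orbit of $\langle\eta,\sigma\rangle$. It remains to connect $[z,\mathbf a]$ to every $[z,\mathbf a']$ using only $\fC\cap(\dT\times\dT)$.

This restriction contains the pair $([z,\mathbf a],[z,\mathbf a'])$ whenever $\mathbf a'$ follows $\mathbf a$ in the tree without backtracking. Consider the equivalence relation on $\mathcal A$ generated by such moves. At a vertex of valence at least $3$, all incoming and outgoing edges are equivalent. Suppose that $\mathbf a$ is equivalent to its reverse and that $\mathbf a'$ follows $\mathbf a$. Then the reverse of $\mathbf a$ follows the reverse of $\mathbf a'$, so both orientations of $\mathbf a'$ are equivalent to $\mathbf a$. By induction on the distance from that vertex, all oriented edges are equivalent.
\end{proof}

\subsection{Map-like dynamics}

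\begin{prop}\label{maplike}
The correspondence realizes $f=f_j$ on $\dK_j$.
\end{prop}
\begin{proof}
Let $\iota(x)$ be the point of $\Delta_e^+$ with coordinate $x/\rho$. For $x$ near $K(f)$ we have $\iota(x)\in\fD$. In the coordinate of $Y_v$,
\[
\mR(\iota(x))=x,\qquad\mR(\eta\iota(x))=f(x).
\]
So $(\iota(x),\iota(f(x)))\in\fC$. Every edge in $\dK_j$ joins a point $x\in K(f)$ to $f(x)$. The assertion about grand orbits therefore follows from Lemma~\ref{chain} and \eqref{inZ}.
\end{proof}

\subsection{The rest of the surface}
The critical points of $\mR$ lie in the annuli, or are critical points of the maps $q_e^\pm$. By \eqref{trap} and (B4), every critical value lies in $Q$ or is sent into $U$ by an iterate of $S$.

\begin{prop}\label{null}
Almost every point of $\hC$ is sent into $U\cup Q$ by an iterate $S^n$, $n\ge0$.
\end{prop}
\begin{proof}
The set $\hC\setminus(\cD\cup U\cup Q)$ has zero area, and so do its iterated preimages. So we need only consider points of $\cK$.

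Let $F$ be the set of points $\mR(x)$, $x\in\fD$, for which one of the following holds:
\begin{itemize}[leftmargin=8mm]
\item $\eta x$ lies in an annulus $A_k$;
\item $\eta x$ lies in a disk component of $M$ on which $a=q_e^\pm$, and $a(\eta x)$ lies outside the corresponding $B_v$.
\end{itemize}
The set $F$ is a compact subset of $\cD$, and it misses the sets $K(f_j)$, $0\le j\le r$. Every component of $F$ meets $S^{-1}(U)$. Indeed, $\mR(\partial A_k)\subset U$, and each component of $(q_e^\pm)^{-1}(\hC\setminus B_v)$ contains a pole, while $\infty\in U$.

If $y\in\cD\setminus F$ and $S(y)\in\cD$, then $y$ and $S(y)$ belong to the same block, and $S(y)=S_*(y)$. By (B5), almost every point of $\cK$ whose orbit visits $F$ only finitely often lands in $Q$.

Now let $y\in\cK$ visit $F$ infinitely often, say $S^{n_k}(y)\to y_\infty\in F$. We show that $y$ is not a density point of $\cK$. By Lebesgue's density theorem, this will finish the proof.

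The map $S:S^{-1}(\cD)\to\cD$ is holomorphic, and it is proper by \eqref{pingpong}. By Lemma~\ref{groupblock}, its critical values come from the blocks of the maps $f_j$. The points of $\cD$ on their orbits lie in a set $\mathcal P$ which is the union of the $K(f_j)$ and of finitely many points that land in $U$. Landing in $U$ is an open condition, so $y_\infty\notin\mathcal P$.

By the properties of $F$, the component of $\cD\setminus\mathcal P$ containing $y_\infty$ meets $S^{-1}(U)$. Choose Jordan domains $V'\Subset V\subset\cD\setminus\mathcal P$ such that $V'$ contains $y_\infty$ and a disk $V_0\subset S^{-1}(U)$. For large $k$ there is a univalent branch $g_k$ of $S^{-n_k}$ on $V$ with $y\in g_k(V')$.

The sets $g_k(V_0)$ miss $\cK$. They are pairwise disjoint, since they leave $\cD$ at different times. So their areas tend to $0$. By the Koebe distortion theorem,
\[
\operatorname{area}g_k(V_0)\ge c\,(\operatorname{diam}g_k(V'))^2
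\]
with $c>0$ independent of $k$. Hence $\operatorname{diam}g_k(V')\to0$, and $y$ is not a density point of $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is given by Propositions~\ref{grouplike} and~\ref{maplike}.

For part (2), the disjointness statements were deduced from \eqref{inZ}. The fibers over $y$ and $S(y)$ lie in one grand orbit. The remaining statements therefore follow from Proposition~\ref{null} and the remark before it, since $K(f_0)$ has zero area and contains no critical value.

For part (3), the critical value $4$ in the block of $f_0$ lies in $\cD$. It is the image of exactly one critical point of $\mR$, and that point is simple. So the monodromy group contains a transposition. The group is transitive because $\Sigma$ is connected, and it is primitive because $d$ is prime. A primitive group containing a transposition is $\Sym(d)$.
\end{proof}

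\section{Cocompact groups}\label{sec:cocompact}

Let $R$ be meromorphic of degree $d\ge3$. Choose a countable algebraically closed field $\Bbbk\subset\C$ over which $\Sigma$, $\eta$ and $R$ are defined. Call a point of $\Sigma$ \emph{generic} if it is not defined over $\Bbbk$. The non-generic points form a countable union of grand orbits, which contains the critical points of $R$ and the fixed points of $\eta$.

The group $\Aut(\C/\Bbbk)$ acts on the graph of Section~\ref{sec:chains}, and it is transitive on generic points. So the components of the graph through generic points are all isomorphic to one $d$-regular graph $\mathcal X$. The stabilizer of a vertex $y$ acts on the $d$ edges at $y$ through a Galois group over $\Bbbk(y)$, namely the monodromy group of $R$.

\begin{prop}\label{tree}
Under either hypothesis of Theorem~\ref{thmB}, the graph $\mathcal X$ is finite or is a tree.
\end{prop}
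\begin{proof}
Say that $z'$ is a \emph{successor} of $z$ if the chain $z,z'$ is reduced.

\smallskip
\noindent\emph{Suppose that $\fD$ is a Klein domain.} If $\mathcal X$ has a cycle of length $n$, then every generic point lies on such a cycle. Take a generic $z\in\eta(\fD)$ and two distinct successors $w,w'$. By \eqref{pingpong}, these points and the cycles through them lie in $\eta(\fD)$.

Each point has at most one predecessor in $\eta(\fD)$, because $R$ is injective on $\fD$. Going back $n$ steps inside $\eta(\fD)$ takes $w$ to $w$ and $w'$ to $w'$. But the first step takes both to $z$. So $w=w'$, a contradiction.

\smallskip
\noindent\emph{Suppose that $d\ge6$ and the monodromy group contains $\Alt(d)$.} Let $\Gamma$ be the group of automorphisms of $\mathcal X$ induced by $\Aut(\C/\Bbbk)$. It is transitive on oriented edges. Let $\Gamma_n(z)$ be the subgroup that fixes every oriented edge within distance $n$ of $z$. Here $z$ and $\eta z$ are at distance $0$, and other edges that share a vertex are at distance $1$. Then $\Gamma_n(z)$ is normal in $\Gamma_0(z)$.

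Assume first that $\Gamma_n(z)=\Gamma_{n+1}(z)$ for some $n$. By transitivity this holds for every $z$. So $\Gamma_n(z)\subset\Gamma_n(z')$ for adjacent edges $z,z'$, and by connectedness $\Gamma_n(z)=1$.

By Galois theory, the field generated over $\Bbbk$ by all the edges of $\mathcal X$ is then generated by finitely many of them. It is the function field of a curve on which $\Gamma$ acts faithfully. A vertex stabilizer is a finite subgroup of $\Gamma$ with a quotient containing $\Alt(6)$. Finite automorphism groups in genus $0$ or $1$ are solvable or isomorphic to $\Alt(5)$. So the curve has genus at least $2$. Hence $\Gamma$ is finite, and so is $\mathcal X$.

Assume next that $\Gamma_n(z)\ne\Gamma_{n+1}(z)$ for all $n$. For each $n\ge1$ there is then a reduced chain $z_0,\dots,z_n$ such that $\Gamma_n(z_0)$ acts non-trivially on the $d-1$ successors of $z_n$. Let $\Gamma'$ be the subgroup that fixes all edges at the vertex $R(z_n)$. Then
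\[
\Gamma_n(z_0)\trianglelefteq\Gamma_{n-1}(z_1)\trianglelefteq\dots\trianglelefteq\Gamma_1(z_{n-1})\trianglelefteq\Gamma'\trianglelefteq\Gamma_0(z_n).
\]
Indeed, $\Gamma_{n-k}(z_k)$ is normal in $\Gamma_0(z_k)$, which contains the next term. Also $\Gamma'$ is normal in the stabilizer of $R(z_n)$.

The group $\Gamma_0(z_n)$ acts on the successors of $z_n$ as $\Alt(d-1)$ or $\Sym(d-1)$. As $d-1\ge5$, every non-trivial subnormal subgroup of these groups is transitive. So the stabilizer of $z_0,\dots,z_n$ is transitive on the successors of $z_n$. This also holds for $n=0$. By induction, $\Gamma$ is transitive on the reduced chains of each length.

If some reduced chain had $z_n=z_0$ with $n\ge1$, then all reduced chains of that length would have this property. That is impossible, because $z_{n-1}$ has more than one successor. So $\mathcal X$ is a tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
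Suppose that $G$ is cocompact. The point $u(z)$ is generic for all but countably many $z\in\D$, and its grand orbit is infinite. So $\mathcal X$ is a tree.

Form a graph $\mathcal Y$ whose oriented edges are the non-constant holomorphic maps $v:\D\to\Sigma$. The edge $v$ runs from $R\circ v$ to $R\circ\eta\circ v$, and its reverse is $\eta\circ v$. This graph is locally finite. It has no cycles, since evaluating a cycle at a suitable point of $\D$ would give a cycle in $\mathcal X$. The group $G$ acts on $\mathcal Y$ by precomposition.

We claim that $G$ preserves the component containing $u$. Let $g\in G$, and assume that $R\circ u\circ g\ne R\circ u$. For all but countably many $z$ there is exactly one reduced chain from $R(u(z))$ to $R(u(gz))$. For uncountably many $z$, this chain has the same length $n\ge1$.

The tuples $(z,z_1,\dots,z_n)$ in which $z_1,\dots,z_n$ is a chain from $R(u(z))$ to $R(u(gz))$ form an analytic subset of $\D\times\Sigma^n$. It is proper and finite over $\D$. One of its irreducible components contains uncountably many reduced chains. This component is a curve that projects onto $\D$, and all but countably many of its points are reduced chains. By uniqueness the projection has degree one. So the component is the graph of a holomorphic map $(v_1,\dots,v_n)$. This is a path in $\mathcal Y$ from $R\circ u$ to $R\circ u\circ g$, which proves the claim.

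Thus $G$ acts on a locally finite tree. The edge $u$ has trivial stabilizer, so all vertex stabilizers are finite. A torsion-free subgroup of finite index therefore acts freely, and is a free group. But such a subgroup is the fundamental group of a closed hyperbolic surface. This is a contradiction.
\end{proof}

\section{Moduli spaces of correspondences in Hurwitz spaces}\label{sec:hurwitz}

Write $\lambda=(\tau_1,\dots,\tau_l,P_1,\dots,P_r)$ for a point in the domain of $\mathfrak B$.

\subsection{Precompact families of blocks}
The set $\cC_n$ is compact. So in Section~\ref{sec:mapblock} we can use $\kappa=1/2$ and one large $\rho$ for all $P\in\cC_n$.

For a lattice $G$, fix the block of Section~\ref{sec:groupblock}. Represent $\tau\in\Teich(G)$ by a $G$-invariant Beltrami coefficient on $\D$ that depends continuously on $\tau$ \cite{DE86}, and extend it by zero. It induces coefficients on the edge spheres and on the $Y_v$, supported in $Z_e$ and in $Q_*$. Let $\omega_e$ and $\omega_v$ be the solutions normalized as $z+O(1/z)$ at $\infty$.

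Replace $C_e$ and $Z_e$ by their images under $\omega_e$, and replace $q_e^\pm$ by the rational map $\omega_v\circ q_e^\pm\circ\omega_e^{-1}$. The map $\omega_e$ is univalent on $\{|\zeta|>1/100\}$. By the area theorem, it moves no point by more than $1/20$. So the new data again form a block, with the same $\kappa$ and the same number of poles. Section~\ref{sec:dynamics} applies to it unchanged. The group that it realizes is the marked Fuchsian group $\tau$.

The maps $\omega_e$ and $\omega_v$ are univalent on fixed connected neighborhoods of $\infty$, namely the complements of the original sets $\overline{Z_e}$ and $\overline{Q_*}$. There they form normal families with univalent limits. This has two consequences.
\begin{enumerate}[leftmargin=8mm]
\item The new maps $q_e^\pm$ lie in a compact set of rational maps of fixed degree. Indeed, a limit still has full degree on the image of the exterior disk.
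\item On thin annuli about $\{|\zeta|=2\}$ and $\{|\zeta|=1/4\}$ respectively, the new maps $q_e^+$ and $q_e^-$ are uniformly bounded, and their derivatives are uniformly bounded above and below. Their values stay a definite distance from the new set $\cD_*\cup Q_*$.
\end{enumerate}
To see (2), pull everything back by $\omega_e$ and $\omega_v$. The values then lie in a fixed compact set. This set has a fixed neighborhood that misses the pullback of $\cD_*\cup Q_*$, and on which $\omega_v$ is univalent.

The new sets $\cD_*\cup Q_*$ are also uniformly bounded. So we can use the same disks $B_v$ and the same annuli $A_k$ for all $\lambda$. By Remark~\ref{uniform}, for every large $d$ the construction applies to all $\lambda$ with the same exponents $N_k$. It gives
\[
R_\lambda=\varphi_\lambda\circ\mR_\lambda\circ\tphi_\lambda^{-1},
\]
where $\varphi_\lambda$ and $\tphi_\lambda$ tend to the identity as $d\to\infty$, uniformly in $\lambda$.

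Let $\mathfrak B(\lambda)$ be the class of $R_\lambda$. Then part (1) of Theorem~\ref{thmC} holds. For fixed $d$, the maps $\mR_\lambda$ form a precompact family for uniform convergence, and so do the homeomorphisms $\varphi_\lambda^{\pm1}$ and $\tphi_\lambda^{\pm1}$. Uniform limits preserve the degree. So the image of $\mathfrak B$ is relatively compact.

\subsection{Recovering the parameters}

\begin{prop}\label{inj}
For large $d$, the map $\mathfrak B$ is injective.
\end{prop}
\begin{proof}
Suppose that $\mathfrak B(\lambda)=\mathfrak B(\lambda')$. Objects attached to $\lambda'$ carry a prime. Both functions send $x_i$ to $a(x_i)$ for $i=1,2,3$, so $R_\lambda=R_{\lambda'}$. Put $h=\varphi_\lambda^{-1}\circ\varphi_{\lambda'}$ and $\widetilde h=\tphi_\lambda^{-1}\circ\tphi_{\lambda'}$. Then
\[
\mR_\lambda\circ\widetilde h=h\circ\mR_{\lambda'},\qquad\widetilde h\circ\eta=\eta\circ\widetilde h,
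\]
and both maps are close to the identity. In particular $\widetilde h$ maps $[\,|\zeta|\le1/8\,]_e^\pm$ into $[\,|\zeta|\le1/6\,]_e^\pm$, where $\mR_\lambda=q_e^\pm$. It is given by the same embedding $h_e$ in the coordinates of $\Delta_e^+$ and $\Delta_e^-$. Thus
\begin{equation}\label{conj}
q_e^\pm\circ h_e=h\circ(q_e^\pm)'\qquad\text{on }\{|\zeta|\le1/8\}.
\end{equation}

\smallskip
\noindent\emph{Polynomials.} In the block of $P=P_j$, equation \eqref{conj} says that $h$ conjugates $P'$ to $P$ near $K(P')$. Bounded orbits go to bounded orbits, and the same is true for $h^{-1}$. So $h(K(P'))=K(P)$. By Proposition~\ref{straighten}, $\overline\partial h=0$ almost everywhere on $K(P')$. So $h$ is a hybrid conjugacy.

A hybrid conjugacy between polynomials with connected Julia sets agrees on the filled Julia set with an affine conjugacy \cite[Chapter~I]{DH85}. Here the affine map is $z\mapsto\theta z$ with $\theta^{n_j-1}=1$. The set $K(P')$ has capacity $1$, so it contains a point with $|z|\ge1$. As $h$ is close to the identity, $\theta=1$. Hence $P=P'$.

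\smallskip
\noindent\emph{Groups.} Fix a group block. Consider the equivalence relation on its edge spheres generated by the fibers of the maps $q_e^\pm$. It is topologically conjugate to the orbit relation of a lattice. So equivalence classes accumulate only on $\bigcup_e\partial Z_e$. This set is a union of classes, and each of its points is an accumulation point of its own class.

By \eqref{conj}, the maps $h_e$ send each class in $\bigcup_e\partial Z_e'$ injectively into a class. Hence $h_e(\partial Z_e')\subset\partial Z_e$. These are Jordan curves, so $h_e(Z_e')=Z_e$.

Thus $\widetilde h$ maps $\dT_i'$ onto $\dT_i$ and respects the labels of the components. It is conformal there, by Proposition~\ref{straighten}. It commutes with $\eta$ and carries fibers to fibers.

It also conjugates $\sigma'$ to $\sigma$. Over a polygon with $G_\Pi=1$, the map $\sigma$ is determined by the fibers and by the way it permutes the components. Over a polygon with $G_\Pi\ne1$ there is a single component. On it, $\sigma$ is the deck transformation that rotates by the angle $-2\pi/|G_\Pi|$, and this description is conformally invariant.

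So $\widetilde h$ commutes with every word in $\eta$ and $\sigma$. By the proof of Proposition~\ref{grouplike}, it conjugates the two marked Fuchsian groups. Hence $\tau_i=\tau_i'$.
\end{proof}

\subsection{Continuity}
The set $K(P)$ depends upper semicontinuously on $P$, and therefore so does its area. For $n\ge3$, let $\cC_n^*$ be the set of points at which the area is a continuous function on $\cC_n$. The points of continuity of a semicontinuous function form a residual set. Put $\cC_2^*=\cC_2$.

For every $n\ge2$, the area is continuous on $\Int\cC_n$. Indeed, the Julia set moves holomorphically there \cite{MSS83}, so nearby filled Julia sets are images of $K(P)$ under quasiconformal maps of the plane whose dilatation tends to $1$.

\begin{prop}\label{cont}
The map $\mathfrak B$ is continuous at $\lambda$ if $P_j\in\cC_{n_j}^*$ for all $j$.
\end{prop}
\begin{proof}
Let $\lambda_k\to\lambda$. Pass to a subsequence along which the parameters $s(\lambda_k)$ of Proposition~\ref{straighten} converge to some $s$, and $\varphi_{\lambda_k}\to\varphi$, $\tphi_{\lambda_k}\to\tphi$. Write $\mR$, $S$, $\cD$, $\nu_s$ for the objects attached to $\lambda$. Then $R_{\lambda_k}$ converges to the meromorphic function
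\[
R_\infty=\varphi\circ\mR\circ\tphi^{-1},
\]
and $\tphi$ is trivial. Let $\nu$ be the coefficient of $\varphi$. The coefficient of $\tphi$ is $\mR^*\nu$, so $\nu$ is $S$-invariant.

It is enough to arrange that $\nu=\nu_s$. For then $[\tnu_s]=0$, so $s=s(\lambda)$ by uniqueness, and $R_\infty=R_\lambda$.

By Proposition~\ref{null}, almost every point lands outside $\overline\cD$ or in some $K(P_j)$, along an orbit that avoids $\partial\cD$ and the critical points. In the first case, the finite orbit persists for $\lambda_k$, and the maps along it converge in the $C^1$ sense. So the coefficients of $\varphi_{\lambda_k}$ converge to $\nu_s$ at the point. Hence $\nu=\nu_s$ almost everywhere on the set of such points.

It remains to make $\nu$ vanish on $K=K(P_j)$. By invariance it then vanishes on the iterated preimages of $K$, as $\nu_s$ does.

Suppose first that the area is continuous at $P_j$, and let $K_k$ be the filled Julia set for $\lambda_k$. By semicontinuity, $\operatorname{area}(K_k\setminus K)\to0$. Hence $\operatorname{area}(K\setminus K_k)\to0$. The coefficient of $\varphi_{\lambda_k}$ vanishes on $K_k$, so $\nu=0$ on $K$.

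The only other case is $P_j(z)=z^2+c$ with $c\in\partial\cC_2$. Let $\nu^0$ be the restriction of $\nu$ to $K$, extended by zero. For $t$ in a disk containing $\overline\D$, let $\theta_t=z+O(1/z)$ be the solution with coefficient $t\nu^0$. It conjugates $P_j$ to $z^2+c(t)$, where $c(t)=\theta_t(c)$ is holomorphic and takes values in $\cC_2$. Since $c(0)\in\partial\cC_2$, the function $c(t)$ is constant. So $\theta_1$ commutes with $P_j$. It is conformal off $K$ and tangent to the identity at $\infty$. By the uniqueness of the B\"ottcher coordinate, it is the identity off $K$.

Let $K'\ne K$ be a component of an iterated preimage of $K$, and let $m$ be minimal with $S^m(K')=K$. Every critical value of $S$ lies in one of the invariant sets $K(P_{j'})$ or lands in $U$. The only critical point over $K$ lies in $K$, and $K$ is a full continuum. So $S^m$ maps a neighborhood of $K'$ conformally onto a neighborhood of $K$.

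Define $\psi$ to be $\theta_1$ on $K$, the lift $S^{-m}\circ\theta_1\circ S^m$ on each such $K'$, and the identity elsewhere. It is a limit of uniformly quasiconformal maps, each involving finitely many components. So it is quasiconformal. Its coefficient is $\nu$ on $K$ and on the sets $K'$, and is zero elsewhere. It commutes with $S$.

Define $\widetilde\psi=(\mR|_\fD)^{-1}\circ\psi\circ\mR$ on $\fD$, and extend it to $\Sigma$ so that it commutes with $\eta$ and fixes $\partial\fD$. Then $\mR\circ\widetilde\psi=\psi\circ\mR$. The map $\widetilde\psi$ is trivial, since each of its finite approximations is supported in disjoint disks that miss $X$.

Replace $\varphi$ by $\varphi\circ\psi^{-1}$ and $\tphi$ by $\tphi\circ\widetilde\psi^{-1}$. This changes neither $R_\infty$ nor the normalizations. It replaces $\nu$ by $0$ on $K$ and its iterated preimages, and leaves $\nu$ unchanged elsewhere. After doing this for each such $j$, we have $\nu=\nu_s$.
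\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Part (1) and relative compactness were proved at the beginning of this section. Injectivity is Proposition~\ref{inj}, and part (3) is Proposition~\ref{cont}.
\end{proof}

\end{document}
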